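\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\Large{\bf Exact thresholds and a law of intermittency in a market of fundamentalists and chartists}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaizoji observed numerically that, as the number $N$ of traders grows, a market of fundamentalists and chartists passes through convergence, intermittent chaos, regular oscillation and divergence. We prove theorems about all four stages. For his parameter values, every price path converges to the fundamental price if and only if $N\le 12000/11$. There is a topological horseshoe for every $N\ge3750$, and an attracting two-cycle for $4516\le N\le4562$. Divergence begins exactly at $N=2000\sqrt3\ln(2+\sqrt3)$. The horseshoe and the divergence occur for all large $N$ whatever the other parameters are. We also find the law of the intermittency when fundamentalist demand is steep: the scaled logarithms of successive laminar lengths become independent, with an explicit uniform or piecewise uniform distribution.
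\end{abstract}

\section{Introduction}
Traders who follow different rules can make an asset price fluctuate irregularly without any outside shocks [1--4]. Intermittency [5], the alternation of long regular phases with short bursts, is of special interest because it resembles the alternation of quiet and turbulent periods in real markets.

Kaizoji [6] found such behavior in a two-dimensional model with exponential excess demands. He derived a local stability condition and used simulations to describe what happens as the number $N$ of traders increases. In a related model he explained divergent prices heuristically by the fact that selling is bounded while buying is not [7]. There are proofs of chaos for other economic maps [2, 8], and proofs that local stability implies global stability for other exponential maps [9]. For the model of [6] we know of no proved global result.

For the parameter values of [6] we establish the following scenario.
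\begin{enumerate}
\item Every price path converges to the fundamental price if and only if $N\le12000/11$ (Theorem 1).
\item For every $N\ge3750$ there is chaos, with calm phases and bursts in any prescribed order (Theorem 2). This includes the value $N=4000$ simulated in [6].
\item For $4516\le N<N_c=2000\sqrt3\ln(2+\sqrt3)\approx4562.08$, an attracting two-cycle coexists with the chaos (Theorem 4).
\item All price paths are bounded for $N<N_c$, and some grow linearly for every $N>N_c$ (Theorem 4).
\end{enumerate}
The thresholds in items 2 and 4 come from formulas for general parameters. Theorem 3 describes the intermittency seen from typical initial states. It gives the joint limit law of burst sizes and laminar lengths as fundamentalist demand becomes steep. Independent uniform phases have been used as a modeling assumption for other bursting systems [10]. Here they are derived from the deterministic equations.

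We recall the model in Section 2, prove the results in Section 3, and discuss their scope in Section 4. No simulation is used. The decimals in the proofs are values of elementary functions.

\section{The Model}
Let $p_t$ be the price, $p^*$ the fundamental price and $p^e_t$ the chartists' forecast. A fraction $\kappa$ of the $N$ traders are chartists and the others are fundamentalists. A market maker moves the price in proportion to total excess demand. The model of [6] is
\begin{equation}\label{model}
\begin{aligned}
p_{t+1}-p_t&=\theta N\big[(1-\kappa)(e^{\alpha(p^*-p_t)}-1)+\kappa(e^{\beta(p^e_{t+1}-p_t)}-1)\big],\\
p^e_{t+1}&=p^e_t+\mu(p_t-p^e_t).
\end{aligned}
\end{equation}
We take $\alpha,\beta,\theta,N>0$ and $0<\mu,\kappa<1$. The state space is $\mathbb R^2$. The \emph{reference parameters} are those used in [6]:
\[
\alpha=3,\quad\beta=1,\quad\mu=\kappa=1/2,\quad\theta=0.001.
\]

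Put $\lambda=1-\mu$, $b=\beta\lambda$, $H=b\theta N$ and $\sigma=\alpha/b$. The reference parameters give $H=N/2000$ and $\sigma=6$. We use the variables
\[
P=b(p-p^*),\quad Y=b(p^e-p),\quad Q=P+Y,\quad U=e^{-\sigma P},\quad W=e^Y,
\]
and the scaled increment $\rho_t=b(p_{t+1}-p_t)$. Then (\ref{model}) becomes the map $F$ given by
\begin{equation}\label{F}
P_{t+1}=P_t+\rho_t,\quad Y_{t+1}=\lambda Y_t-\rho_t,\quad \rho_t=H[(1-\kappa)U_t+\kappa W_t-1].
\end{equation}
Equivalently, with $g(y)=\lambda y+H(1-\kappa e^y)$,
\begin{equation}\label{QY}
Q_{t+1}=Q_t-\mu Y_t=\lambda Q_t+\mu P_t,\qquad Y_{t+1}=g(Y_t)-H(1-\kappa)U_t .
\end{equation}
The fundamental equilibrium is the origin $O$. If $Y_t\to0$, then (\ref{F}) gives $\rho_t\to0$ and $U_t\to1$. Hence
\begin{equation}\label{Y0}
Y_t\to0\quad\Longrightarrow\quad(P_t,Y_t)\to O .
\end{equation}

\section{Price dynamics}
\subsection{Two-cycles and bounded prices}
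Far above the fundamental price $U$ is negligible, so $Y$ follows $g$. In the variable $e^y$ this is the gamma-Ricker map, whose equilibrium is studied in [11]. We need the mean of its two-cycle. Define
\begin{align*}
G(s)&=(1+\lambda)s\coth s+\mu\ln\frac{(1+\lambda)s}{\sinh s},\\
M(s)&=\lambda^2-2\lambda(1+\lambda)s\coth s+\frac{(1+\lambda)^2s^2}{\sinh^2s}.
\end{align*}
Let $H_f$ solve $H+\mu\ln(\kappa H)=G(0^+)$. Put
\begin{equation}\label{Nc}
s_c=\operatorname{arcosh}\frac1\kappa,\quad H_c=(1+\lambda)s_c\coth s_c,\quad
N_c=\frac{H_c}{b\theta}=\frac{(2-\mu)\operatorname{arcosh}(1/\kappa)}{\theta\beta(1-\mu)\sqrt{1-\kappa^2}} .
\end{equation}
Some results assume the following condition, which involves only $\mu$ and $\kappa$:
\begin{equation}\label{star}
M(s_c)\ge-1 .
\end{equation}
It holds for $\mu=\kappa=1/2$, where $M(s_c)\approx-0.73$.

\begin{lemma}
(a) The map $g$ has a unique fixed point $y_0$. It is positive, and $|g'(y_0)|<1$ if and only if $H<H_f$. A two-cycle $\{m\pm s\}$, $s>0$, exists if and only if $H>H_f$, and it is unique. Its half-width $s$ increases with $H$. Its multiplier is $M(s)$, which decreases from $M(0^+)=1$. Its mean $m$ has the sign of $H_c-H$.

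(b) Assume (\ref{star}) and $H<H_c$. Every orbit of $g$ converges to $y_0$ or to the two-cycle. If $H>H_f$, the two-cycle attracts all but finitely many points of any bounded interval.
\end{lemma}

\begin{proof}
(a) The equation $\mu y=H(1-\kappa e^y)$ has one root $y_0$, which is positive. The number $B=\kappa He^{y_0}$ satisfies $B+\mu\ln B=H+\mu\ln(\kappa H)$, and $g'(y_0)=\lambda-B$. This proves the claims about $y_0$.

The pair $m\pm s$ is a two-cycle if and only if
\begin{equation}\label{ms}
\mu m=H-\kappa He^m\cosh s,\qquad(1+\lambda)s=\kappa He^m\sinh s .
\end{equation}
Eliminating $m$ gives $G(s)=H+\mu\ln(\kappa H)$. Since $s/\sinh^2s<1/s<\coth s$,
\[
G'(s)=(1+\lambda)(\coth s-s/\sinh^2s)-\mu(\coth s-1/s)>0 .
\]
This gives existence, uniqueness and the monotonicity of $s$. By (\ref{ms}), $g'(m\pm s)=\lambda-(1+\lambda)se^{\pm s}/\sinh s$. The product of these is $M(s)$, which decreases because $s\coth s$ increases and $s/\sinh s$ decreases. Finally, $e^m=(1+\lambda)s/(\kappa H\sinh s)$ decreases with $H$, and $(m,s)=(0,s_c)$ solves (\ref{ms}) at $H=H_c$.

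(b) For large $K$ the interval $[-K,\max g]$ is invariant. A continuous self-map of a compact interval without two-cycles has only convergent orbits [12]. This settles $H\le H_f$.

Let $H_f<H<H_c$, so that $|M(s)|<1$. Let $c<y_0$ be the critical point of $g$, and let $\hat y<c$ satisfy $g(\hat y)=y_0$. Preimages of $y_0$ occur arbitrarily far out in both directions, so the components of the basin of the two-cycle are bounded. With $B=\kappa He^y$, the Schwarzian derivative of $g$ is $-B(\lambda+B/2)/(\lambda-B)^2<0$. By Singer's theorem [13], a bounded immediate basin of such a map contains a critical point. So one component $J\subset(\hat y,y_0)$ contains both $c$ and a point of the cycle.

The endpoints of $J$ have the same image, and $g^2(\partial J)\subset\partial J$. Hence one endpoint is fixed by $g^2$, and it must be $y_0$. Thus $J=(\hat y,y_0)$. Points below $\hat y$ increase until they enter $[\hat y,y_0)$, and points above $y_0$ are mapped below $y_0$. The only points outside the basin are therefore $y_0$, its successive preimages under the increasing branch, and their preimages under the decreasing branch.
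\end{proof}

\begin{lemma}
If (\ref{star}) holds and $N<N_c$, every forward orbit of $F$ is bounded.
\end{lemma}

\begin{proof}
For $t\ge1$ we have $Y_t\le\max g$. Also $P_{t+1}\ge P_t+H(1-\kappa)e^{-\sigma P_t}-H$ is bounded below. Hence $\rho_t$ is bounded and $Y_t$ stays in a compact interval $I$.

By Lemma 1 every orbit of $g$ has a positive time average. By compactness there is $n_0$ such that each $y\in I$ satisfies $\sum_{i<n}g^i(y)>2$ for some $n\le n_0$. If $Q_t$ is large enough, then $U$ is so small in the next $n_0$ periods that (\ref{QY}) gives $Q_{t+n}\le Q_t-\mu$ for some $n\le n_0$. As the increments of $Q$ are bounded, $Q$ is bounded above.
\end{proof}

The map $F$ also has explicit two-cycles. Take $Y_1=s=-Y_2$ with $0<s<s_c$. Then $\rho_1=-\rho_2=(1+\lambda)s$ and $U_2=U_1e^{-\sigma(1+\lambda)s}$. Adding and subtracting the two equations for $\rho$ shows that we have a cycle exactly when
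\begin{equation}\label{cycle}
\frac{U_1+U_2}2=\frac{1-\kappa\cosh s}{1-\kappa},\qquad
H=\frac{(1+\lambda)s}{(1-\kappa\cosh s)\tanh\frac{\sigma(1+\lambda)s}2+\kappa\sinh s}.
\end{equation}
The last expression tends to $H_c$ as $s\to s_c$. For the reference parameters it tends to $6/11$ as $s\to0$.

\subsection{Convergence}
For the reference parameters, the local stability condition of [6] is $N<12000/11$. The same number is the global threshold.

\begin{theorem}
(a) If $\theta N\max(\alpha,\beta)\le1$, every orbit converges to $O$.

(b) For the reference parameters, every orbit converges to $O$ if and only if $N\le12000/11$.
\end{theorem}

\begin{proof}
(a) Put $h(y)=e^y-1-y$ and $V=(1-\kappa)h(-\sigma P)/\sigma+\kappa\lambda h(Y/\lambda)\ge0$. Let $a=\max(\sigma,1/\lambda)$, so that $aH\le1$. By convexity, $\lambda h(Y/\lambda)\ge h(Y)$, and $(e^{-c\rho}-1)/c$ is nondecreasing in $c>0$. Therefore
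\begin{align*}
V\circ F-V+\kappa\mu h(Y)&\le(1-\kappa)U\frac{e^{-\sigma\rho}-1}\sigma+\kappa W\lambda(e^{-\rho/\lambda}-1)+\rho\\
&\le\Big(1+\frac\rho H\Big)\frac{e^{-a\rho}-1}a+\rho\le\frac{(1+a\rho)e^{-a\rho}-1}a\le0 .
\end{align*}
So $\sum h(Y_t)<\infty$, and (\ref{Y0}) applies.

(b) For $12000/11<N<N_c$, (\ref{cycle}) gives a two-cycle. For $N\ge N_c$, Theorem 2 below gives orbits that do not converge. Now let $k=N/4000\le3/11$. The map is
\[
\rho_t=k(U_t+W_t-2),\qquad U_{t+1}=U_te^{-6\rho_t},\qquad W_{t+1}=\sqrt{W_t}\,e^{-\rho_t}.
\]
By Lemma 2, the $\omega$-limit set $\Omega$ of any orbit is compact and $F(\Omega)=\Omega$. Suppose $\Omega\ne\{O\}$. Let $u_-,u_+$ and $w_-,w_+$ be the least and greatest values of $U$ and $W$ on $\Omega$. We compare the steps that arrive at $u_-$ and at $u_+$.

\emph{Step 1: bounds on $\Omega$.} Suppose $Y$ does not take both signs on $\Omega$. Then $Q$ is monotone on every two-sided orbit in $\Omega$, so $Y_t\to0$ as $t\to\pm\infty$. By (\ref{Y0}), $Q_t\to0$ at both ends, and the orbit is $O$. This is excluded, so $w_-<1<w_+$.

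The map $g$ increases up to $\ln(1/2k)$, and $\max g\le\ln(1/2k)$ because $4k-1\le1/11<\ln(11/6)$. Thus (\ref{QY}) gives $\ln w_+\le g(\ln w_+)-ku_-$ and $\ln w_-\ge g(\ln w_-)-ku_+$. Hence
\begin{equation}\label{bounds}
w_+<2-u_-,\qquad u_+\ge L(w_-)>1,\qquad\text{where }L(w)=2-w-\tfrac{11}6\ln w .
\end{equation}
A step arriving at $u_+$ has $\rho\le0$, so $\ln u_+\le\ln U+\frac{18}{11}(2-U-w_-)$. Maximizing over $U$ gives $u_+\le E(w_-)$, where $E(w)=5.94e^{-18w/11}$.

The tangents to the convex function $L$ at $1/4$ and $11/20$ give $L>6.37-25w/3$ and $L>4.92-13w/3$. The function $E$ is convex, with $E(0)=5.94$, $E(1/3)<3.45$ and $E(2/3)<2$. Comparing endpoints, $E$ lies below the first line on $[0,1/3]$ and below the second on $[1/3,2/3]$. Therefore $w_->2/3$, $u_+<2$ and $|\rho|<1$ on $\Omega$.

\emph{Step 2: two auxiliary functions.} Put $\varphi(x)=2+11x/3-e^{2x/3}$. On $[0,1]$ we have $0<\varphi'\le3$ and $\varphi\ge1$. So $\varphi$ increases and $e^{-6x}\varphi(x)$ decreases there. Moreover
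\begin{equation}\label{phi}
\varphi(-x)<e^{-6x}\varphi(x)\qquad(0<x\le1).
\end{equation}
Indeed, with $s=2x/3$ this says $(2-\cosh s)\tanh3x+\sinh s<11x/3$. The left side is less than $3x(2-\cosh s)+s\cosh s\le11x/3$.

With the convex function $\psi(u)=6ku-\ln u$, the dynamics gives
\begin{equation}\label{psi}
W_t=2-\frac{\psi(U_t)+\ln U_{t+1}}{6k}.
\end{equation}

\emph{Step 3: arriving at $u_-$.} Take an orbit in $\Omega$ with $U_{t+1}=u_-$. Put $x=\rho_t\ge0$ and $\tau=-\rho_{t-1}$. Since $U_{t-1}\ge u_-$, we have $\tau\le x$. By (\ref{bounds}) and (\ref{psi}), $\psi(U_t)>\psi(u_-)$. Convexity then shows that $\psi$ increases on $[U_t,\infty)$ and that
\begin{equation}\label{psimax}
\psi\le\psi(u_+)\quad\text{on }[u_-,u_+].
\end{equation}

We claim $U_t\ge\varphi(x)$. Otherwise $d=\varphi(x)-U_t>0$, and $W_t=2+x/k-U_t\ge e^{2x/3}+d>1$. We use $W_t^2=e^{2\tau}W_{t-1}$. If $\tau\le0$, then $U_{t-1}\ge U_t$, and (\ref{psi}) gives $W_{t-1}\le2-U_t\le W_t$. So $W_t^2\le W_t$, a contradiction. If $\tau>0$, then (\ref{phi}) gives
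\[
W_{t-1}\le2-\tfrac{11}3\tau-(\varphi(\tau)-d)e^{-6\tau}<e^{-2\tau/3}+de^{-6\tau}.
\]
So $W_t^2<e^{4x/3}+d<(e^{2x/3}+d)^2$, again a contradiction. The claim yields
\begin{equation}\label{one}
u_+\ge\varphi(x),\qquad u_-\ge e^{-6x}\varphi(x).
\end{equation}

\emph{Step 4: arriving at $u_+$.} Now take an orbit in $\Omega$ with $U_{t+1}=u_+$, and put $z=-\rho_t\ge0$. We claim $u_+<\varphi(z)$. Otherwise $w=\max(2/3,\,2+11z/3-u_+)$ lies in $[2/3,e^{2z/3}]$. By (\ref{psi}) and (\ref{psimax}), $W_{t-1}\ge2+z/k-u_+$, so $W_{t-1}\ge w$. Since $\sqrt{W_{t-1}}\,e^{-z}=W_t=2-z/k-u_+e^{-6z}$, we get
\begin{equation}\label{sq}
\sqrt w\le f(z,w):=e^z(2-\tfrac{11}3z)-e^{-5z}(2+\tfrac{11}3z-w).
\end{equation}
If $z=0$, this says $\sqrt w\le w$. That is false, because $u_+>1$ gives $w<1$.

Let $z>0$. As $\sqrt w-f$ is concave in $w$, it suffices to refute (\ref{sq}) at the two ends of the interval. At $w=e^{2z/3}$ it contradicts (\ref{phi}). At $w=2/3$ we have
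\[
3f_{zz}=-e^z(16+11z)+e^{-5z}(10-275z)<0 .
\]
At $z=1/6$, $w=2/3$ we have $f<0.796$ and $-0.06<f_z<0$. So $f(z,2/3)<0.806<\sqrt{2/3}$ for all $z\ge0$. This proves the claim.

By the claim and (\ref{one}), $x<z$. Then
\[
u_-\ge e^{-6x}\varphi(x)>e^{-6z}\varphi(z)>e^{-6z}u_+=U_t\ge u_- ,
\]
which is impossible. Hence $\Omega=\{O\}$.
\end{proof}

\subsection{Chaos}
Put $\delta=\ln\big(1+\frac1{\lambda(1-\kappa)}\big)$. Choose any $y_1$ with $\kappa e^{y_1}>1$ and $\sigma y_1\ge2\delta$. Define
\begin{align*}
A_h&=\max\Big\{\frac{2\delta}{1-e^{-\delta}},\ e^{\delta-1},\ \frac{\sigma y_1}{1-e^{\delta-\sigma y_1}}\Big\},\\
H_h&=\max\Big\{\frac\lambda\kappa,\ \frac{\lambda y_1}{\kappa e^{y_1}-1},\ \frac{2\delta\lambda}{\sigma\mu},\ \frac{A_h}{\sigma(1-\kappa)}\Big\}.
\end{align*}
For the reference parameters $\delta=\ln5$, and $y_1=\ln(5/2)$ gives $H_h\approx1.871<3750/2000$. Let $R$ be the square $|p-p^*|\le\delta/\alpha$, $|p^e-p^*|\le\delta/\alpha$.

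\begin{theorem}
Let $H>H_h$. For the reference parameters this holds for all $N\ge3750$. There are an integer $n$ and disjoint compact sets $K_0,K_1\subset R$ with these properties.
\begin{enumerate}
\item For every sequence $(i_j)_{j\ge0}$ of zeros and ones, some orbit lies in $K_{i_j}$ at time $nj$ for all $j$. In particular $F$ has positive topological entropy on a compact forward invariant set.
\item After a visit to $K_1$ the price jumps above $p^*+\delta/\alpha$. After a visit to $K_0$ the orbit stays in $R$ for $n$ periods.
\item For each $\varepsilon>0$, the orbit is within $\varepsilon$ of $O$ during a run of zeros, apart from a number of periods bounded independently of the run.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the method of stretching along paths [8, 14]. Put $X=\sigma P$, $Z=\sigma Q$ and $A=\sigma H(1-\kappa)>A_h$. With primes denoting images,
\[
X'=X+A(e^{-X}-1)+\sigma\kappa H(e^Y-1),\quad Z'=\lambda Z+\mu X,\quad Y=(Z-X)/\sigma .
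\]
Define $X_-(Z)=\max(-\delta,Z-\sigma y_1)$, $X_+(Z)=\max(\delta,Z)$ and
\[
D=\{Z\ge-\delta,\ X_-(Z)\le X\le X_+(Z)\}.
\]
Then $D\cap\{Z\le\delta\}=R$, and $-\delta\le Z'\le\max(\delta,Z)$ on $D$. A \emph{crossing} is a path in $D$ from the left side $X=X_-$ to the right side $X=X_+$.

\emph{The right side is mapped into $\{X\le X_-\}$.} If $X=\delta\ge Z$, then $Y\le0$, so
\begin{equation}\label{right}
X'\le\delta-A(1-e^{-\delta})<-\delta .
\end{equation}
If $X=Z\ge\delta$, then $Z'=Z$ and $X'=Z-A(1-e^{-Z})$. This convex function is at most $-\delta$ at $Z=\delta$ and at $Z=\sigma y_1-\delta$, and hence between them. For larger $Z$ it is at most $Z-\sigma y_1$.

\emph{The left side is mapped into $\{X\ge X_+\}=\{X\ge\delta,\ Y\le0\}$.} If $X=-\delta$, then $Y\ge0$. Since $\kappa H\ge\lambda$ and $(1-\kappa)(e^\delta-1)=1/\lambda$,
\begin{equation}\label{left}
Y'\le-H/\lambda,\qquad X'\ge-\delta+\sigma H/\lambda>\delta+\sigma H .
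\end{equation}
If $Y=y_1$, then $Y'<g(y_1)\le0$ and $X'>X+Ae^{-X}\ge1+\ln A\ge\delta$.

It follows that every crossing has a subpath whose image is a crossing. If the first crossing lies in $R$, so does the second.

\emph{A second branch.} Take a crossing in $R$, and index iterates by subscripts. At its left end, (\ref{left}) and $\rho>-H$ give $X_1>\delta$, $X_2>\delta$ and $Y_2<0$. Follow the path until $X_1=\delta$ for the first time. There $X_2<-\delta$ by (\ref{right}). Along the way $Z_2=\lambda Z_1+\mu X_1\ge-\delta$. So some subpath with $X_1\ge\delta$ is mapped by $F^2$ to a crossing. This crossing lies in $\{Z\le\bar Z\}$, where $\bar Z$ is the maximum of $Z$ on $F^2(R)$.

\emph{Return to $R$.} No orbit stays forever in $D\cap\{Z\ge\delta\}$. On such an orbit $Y\ge0$, so $Z$ would be nonincreasing and bounded below. Then $Y_t\to0$, and (\ref{Y0}) would give $Z_t\to0$. By compactness there is $j_0$ such that any orbit that starts in $D\cap\{Z\le\bar Z\}$ and stays in $D$ for $j_0$ steps is then in $R$. Put $n=j_0+2$.

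Let $K_0$ consist of the points of $R$ whose first $n$ iterates lie in $R$. Let $K_1$ consist of the points of $R$ with $X_1\ge\delta$ whose iterates $2,\dots,n$ lie in $D$. Both are compact. By (\ref{right}), $X_1>\delta$ on $K_1$. This gives disjointness and property 2.

For $i=0,1$, every crossing in $R$ has a subpath in $K_i$ that $F^n$ maps to a crossing in $R$. Nested subpaths realize any sequence $(i_j)$. On the compact set of points whose $F^n$-orbit stays in $K_0\cup K_1$, the map $F^n$ therefore factors onto the full two-shift. So the entropy of $F$ is at least $(\ln2)/n$.

Finally, consider the compact set of points on two-sided orbits in $R$, and take a point of it where $|X|$ is largest. There $|Z|\le|X|$, because $Z$ is an average of past values of $X$. If $X\ne0$, then $|X'|\ge A(1-e^{-|X|})-|X|>|X|$ by (\ref{right}) and concavity. That is impossible, so the set is $\{O\}$. Property 3 follows by compactness.
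\end{proof}

\subsection{The law of the intermittency}
The orbits of Theorem 2 may form a set of zero area. We now consider random initial states and let $\alpha\to\infty$, that is $\sigma\to\infty$, with the other parameters fixed.

Assume (\ref{star}), $H<H_c$ and $H\ne H_f$. By Lemma 1, $g$ has a hyperbolic attracting cycle $\Gamma$ of period $\ell\in\{1,2\}$ and mean $\bar y>0$. Put $y^*=\max\Gamma$. For each $\varepsilon>0$, $F-F_0\to0$ in $C^1$ on $\{P\ge\varepsilon\}$, where
\[
F_0(P,Y)=\big(P+H(\kappa e^Y-1),\,g(Y)\big).
\]
Along $\Gamma$, the map $F_0$ lowers $P$ by $v=\ell\mu\bar y$ every $\ell$ periods. This decline is the laminar motion. It ends when the price drops below $p^*$ and the fundamentalists cause a burst.

Let $\nu$ be the uniform distribution on $[0,v]$, with one exception. If $\ell=2$ and both steps along $\Gamma$ are falls, of sizes $d_1$ and $d_2$, let $\nu$ have density $({\bf1}_{[0,d_1]}+{\bf1}_{[0,d_2]})/v$.

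\begin{theorem}
Under these assumptions, let the initial state have any probability density that does not depend on $\alpha$. Let $t_0<t_1<\cdots$ be the dates with $p_t<p^*$, and put $T_j=t_{j+1}-t_j$. For every fixed $n$, as $\alpha\to\infty$,
\[
\Big(\frac{\ln T_1}\sigma,\dots,\frac{\ln T_n}\sigma\Big)\longrightarrow\nu^{\otimes n}\quad\text{in distribution}.
\]
For each $j$, the burst size satisfies $\rho_{t_j}/(\mu\bar yT_j)\to1$ in probability. For each $\varepsilon>0$, the fraction of dates between $t_j$ and $t_{j+1}$ at which $Y_t$ is within $\varepsilon$ of $\Gamma$ tends to $1$ in probability.
\end{theorem}

When $\nu$ is uniform, the laminar lengths are spread evenly on a logarithmic scale between $1$ and $e^{\sigma v}$, as they would be under a density proportional to $1/T$.

In the proof, a \emph{flat curve over $J$ at height $y$} is the graph of a function $Y(P)$, $P\in J$, whose $C^1$ distance from the constant $y$ is $o(1)$. All $o(1)$ terms refer to $\sigma\to\infty$ and are uniform over the curves considered.

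\begin{lemma}
Fix $\varepsilon>0$ and $L>1$. There is $a>0$ with the following property. Take a flat curve over an interval $J\subset[-L,-1/L]$ at a height in $[-L,L]$. Apart from a set of measure at most $\varepsilon+o(1)$, $J$ is a disjoint union of intervals of length $o(1)$, called blocks. Each block has a time $T$ such that, on the part of the curve over it,
\begin{enumerate}
\item $P_t\ge1$ for $1\le t\le T$, and $T=(1+o(1))\rho_0/(\mu\bar y)$;
\item $Y_t$ is within $o(1)$ of $\Gamma$ at all but $o(T)$ of these dates;
\item the image under $F^T$ is a flat curve at height $y^*$ over an interval of length $v+o(1)$ in $[a,a+5v]$, and $dP_T/dP_0$ is constant up to a factor $1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the curve by $w=-Y_1=H(1-\kappa)e^{-\sigma P_0}-g(Y_0)$. Then $w\to\infty$, and
\begin{equation}\label{w}
\frac{d\ln w}{dP_0}=-\sigma(1+o(1)),\quad\rho_0=w+O(1),\quad Q_1=O(1),\quad\frac{dQ_1}{dw}=o(1).
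\end{equation}

\emph{The blocks.} Choose $K$ so large that $g(-K)\le-1$, and that $g'(y)\ge\lambda/2$ and $g(y)\ge y+1$ for $y\le-K$. Since $g(y)\ge\lambda y$ for $y\le0$, the $g$-orbit of $-w$ climbs into $\Delta=[-K,g(-K)]$ in $O(\ln w)$ steps. Only finitely many points of $\Delta$ lie outside the basin of $\Gamma$. Call $w$ bad if its entry point is at distance less than $\eta$ from one of them.

On $\Delta$, the $j$th iterate of the increasing inverse branch of $g$ has modulus at least $\lambda^{-j}$. Its derivative is at most $C\lambda^{-j}$, because $g'(y)=\lambda-\kappa He^y$ and $\sum e^y$ is bounded along the climb. So for each $j$ the bad values of $\ln w$ have measure $O(\eta)$. Only $O(\sigma)$ values of $j$ occur. By (\ref{w}), the bad values of $P_0$ have measure $O(\eta)$. Fix $\eta$ to make this at most $\varepsilon$.

Cut the range of $w$ into intervals of length $v$. Discard the leftover piece and every interval that is entirely bad. The remaining intervals define the blocks. The climb contracts each of them to length $o(1)$, and so carries it into a fixed compact subset of the basin. After boundedly many further steps it lies in a fixed small neighborhood of $y^*$. Let $n_1=O(\ln w)$ be a date, constant on the block, at which $g^{n_1-1}(-w)$ lies in that neighborhood.

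\emph{The true orbit.} We have $P_1=w+O(1)$ and $Q_2=\mu w+O(1)$, and $Q$ increases while $Y<0$. The map $g$ contracts during the climb, and only boundedly many other steps precede $n_1$. Induction in (\ref{QY}) therefore gives
\[
P_t\ge\mu w/2,\qquad Y_t=g^{t-1}(-w)+o(1)\qquad(1\le t\le n_1).
\]
At these dates $\rho_t$ is bounded, so $Y_t=-\lambda^{t-1}w+O(1)$. Summing gives $Q_{n_1}=w+O(\ln w)$.

From then on, as long as $P\ge1$, the perturbation of $g$ in (\ref{QY}) is at most $He^{-\sigma}$. So $Y_t$ follows $\Gamma$ within $C\vartheta^{t-n_1}+o(1)$, for some $\vartheta<1$. If the neighborhood of $y^*$ is small enough, $P$ falls by between $v/2$ and $2v$ every $\ell$ periods. Thus, on any range of dates starting at $t=1$ on which $P\ge1$,
\begin{equation}\label{prod}
\sum_t\sigma U_t=o(1),\qquad\Big|\prod_{i=j}^{t-1}g'(Y_i)\Big|\le C\vartheta^{t-j},
\end{equation}
after enlarging $C$ and $\vartheta<1$ if necessary.

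\emph{Derivatives.} Let a dot denote $d/dw$. Then
\[
\dot Q_{t+1}=\dot Q_t-\mu\dot Y_t,\qquad
\dot Y_{t+1}=g'(Y_t)\dot Y_t+\sigma H(1-\kappa)U_t(\dot Q_t-\dot Y_t),
\]
with $\dot Q_1=o(1)$ and $\dot Y_1=-1$. Without the last term, this linear system has uniformly bounded solution operators by (\ref{prod}). The coefficients of the last term sum to $o(1)$. By Gronwall's inequality, that term changes the solution by $o(1)$. Hence
\begin{equation}\label{der}
\dot Y_t=-\prod_{i=1}^{t-1}g'(Y_i)+o(1),\qquad
\dot Q_t=\mu\sum_{j=1}^{t-1}\prod_{i=1}^{j-1}g'(Y_i)+o(1).
\end{equation}
In particular $|\dot P_t|\le C_1$ for a constant $C_1$.

Take $a>1+H+C_1v$. Let $T\ge n_1$ be the first date with $T\equiv n_1\pmod\ell$ at which $P_T\le a+3v$ for the least $w$ of the block. For this $w$ we have $P_T>a+v$, and $P_t\ge a-H$ for $1\le t\le T$. Induction on $t$, using $|\dot P_t|\le C_1$, gives $P_t\ge1$ on the whole block up to date $T$.

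For each fixed $i$, $g'(Y_i)\to\lambda$. By (\ref{prod}), (\ref{der}) and dominated convergence,
\[
\dot Y_T=o(1),\qquad\dot P_T=\mu\sum_{j\ge0}\lambda^j+o(1)=1+o(1).
\]
From date $n_1$ to date $T$, $Q$ falls by $w+O(\ln w)$ at the average rate $\mu\bar y+o(1)$. This gives properties 1 and 2, and $Y_T=y^*+o(1)$. Property 3 now follows from (\ref{w}).
\end{proof}

\begin{proof}[Proof of Theorem 3]
The map $F_0$ translates each horizontal segment rigidly. By Lemma 1, $P\to-\infty$ on every $F_0$-orbit. So the states whose $F_0$-orbit reaches $P<0$ without first touching $P=0$ form an open set of full measure. Up to an error $\varepsilon$ in $L^1$, the initial density is a step function on finitely many closed rectangles in this set, each with a constant passage time. At date $t_0$, their horizontal segments have become flat curves in a compact part of $\{P<0\}$. On each curve the density of $P$ is constant up to a factor $1+o(1)$.

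Suppose that at date $t_j$ the state is distributed in this way on such a curve. Apply Lemma 3 and condition on a block. This fixes $P_{t_j}$ up to $o(1)$. After $T$ more periods the state lies on a flat curve at height $y^*$, and $P$ has density $(1+o(1))/v$ on an interval of length $v+o(1)$.

Under $F_0$, starting at height $y^*$, the successive record lows of $P$ are spaced by $v$. In the exceptional case they are spaced alternately by $d_1$ and $d_2$. So if $P$ starts uniformly on a positive interval of length $v$, the modulus of its first negative value has law $\nu$.

Remove the starting values for which a record low comes within $\varepsilon$ of zero. They have probability $O(\varepsilon)$. Boundedly many intervals remain. On each, the passage time is constant and bounded, and the iterates of $F$ and $F_0$ up to that time differ by $o(1)$ in $C^1$. At date $t_{j+1}$ we therefore again have flat curves of the required kind. Moreover, the conditional distribution function of $-P_{t_{j+1}}$ is within $O(\varepsilon)+o(1)$ of that of $\nu$, whichever blocks were chosen so far.

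Repeat this $n+1$ times. The discarded probability can be made arbitrarily small at each stage. Hence $t_{n+1}$ is finite with probability tending to one, and $(-P_{t_1},\dots,-P_{t_n})$ converges in distribution to $\nu^{\otimes n}$. On the retained blocks, $\ln\rho_{t_j}=-\sigma P_{t_j}+O(1)$ and $T_j=T+O(1)$. Properties 1 and 2 of Lemma 3 complete the proof.
\end{proof}

\subsection{Regular oscillation and divergence}

\begin{theorem}
Let $N_c$ be given by (\ref{Nc}).

(a) If $N<N_c$ and (\ref{star}) holds, every price path is bounded.

(b) If $N>N_c$, let $m\pm s$ be the two-cycle of $g$. There are orbits on which $p_t/t\to-\mu m/b>0$ while the price increments converge to a two-cycle. If $M(s)>-1$, this happens on a nonempty open set of initial states.

(c) For the reference parameters, (\ref{star}) holds and $N_c=2000\sqrt3\ln(2+\sqrt3)$. The map $F$ has an attracting two-cycle for $4516\le N<N_c$. The open set in (b) exists for $N_c<N\le4700$.
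\end{theorem}

\begin{proof}
Part (a) is Lemma 2.

(b) In the coordinates $(U,Y)$ the map is $(U,Y)\mapsto(Ue^{-\sigma\rho},\lambda Y-\rho)$. It extends smoothly across the invariant line $U=0$, on which it equals $g$. On the two-cycle of $g$ the increments are $\rho=\pm(1+\lambda)s-\mu m$, and $m<0$ by Lemma 1. The multipliers are $M(s)$ along the line and $e^{2\sigma\mu m}\in(0,1)$ across it. If $M(s)>-1$, the cycle is attracting. Otherwise it has a one-dimensional strong stable manifold transverse to the line. In both cases it attracts points with $U>0$. Averaging $\rho_t$ gives the limit of $p_t/t$.

(c) The value of $N_c$ follows from $s_c=\ln(2+\sqrt3)$. At $s=1.3$, formula (\ref{cycle}) gives $H<2.258=4516/2000$. So for $4516\le N<N_c$ there is a two-cycle with $1.3<s<s_c$. Put $k=N/4000$, $A_i=6kU_i$ and $B_i=kW_i$. Since $1.129\le k<1.141$, $U_1<4-2\cosh1.3<0.0582$ and $U_2=U_1e^{-9s}$, we have
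\[
0<A_1<0.4,\quad0<A_2<10^{-5}A_1,\quad4.1<B_1<4.26,\quad0.3<B_2<0.32 .
\]
The Jacobians along the cycle are $\left(\begin{smallmatrix}1-A_i&B_i\\A_i&1/2-B_i\end{smallmatrix}\right)$. Their product has
\begin{align*}
\det&=(\tfrac12-B_1-\tfrac12A_1)(\tfrac12-B_2-\tfrac12A_2)\in(-0.8,0),\\
\operatorname{tr}&=(1-A_1)(1-A_2)+A_1B_2+A_2B_1+(\tfrac12-B_1)(\tfrac12-B_2)>-0.04 .
\end{align*}
Thus $|\det|<1$ and $1+\operatorname{tr}+\det>0$. Also
\[
1-\operatorname{tr}+\det=\tfrac12\big[A_1(\tfrac32-B_2)+A_2(\tfrac32-B_1)-\tfrac32A_1A_2\big]>0 .
\]
So both multipliers lie inside the unit circle.

For $N_c<N\le4700$ we have $H+\frac12\ln(H/2)<2.431<G(1.42)$. Hence $s<1.42$ and $M(s)>M(1.42)>-0.95$.
\end{proof}

\section{Concluding Remarks}
These results locate both ends of the scenario of [6] exactly, and they change its interpretation in two ways. First, the return to regular oscillation does not remove the chaos, since the horseshoe persists throughout the window of Theorem 4. Second, divergence starts while the price increments still have a stable two-cycle. It does not require the second transition to chaos. Under (\ref{star}) its threshold is independent of $\alpha$, so a steeper fundamentalist demand cannot prevent it.

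Some observations of [6] remain unproved. We have not established the infinite period-doubling and period-halving cascades, or chaos in the part of the reported range below our threshold. Theorem 2 gives topological chaos, and Theorem 3 is a limit theorem for large $\alpha$. Neither shows that there is a strange attractor at $\alpha=3$, $N=4000$.

\begin{thebibliography}{99}
\bibitem{1} R. H. Day and W. Huang, Bulls, bears and market sheep, \emph{J. Econ. Behav. Organ.} 14 (1990) 299--329.
\bibitem{2} W. A. Brock and C. H. Hommes, Heterogeneous beliefs and routes to chaos in a simple asset pricing model, \emph{J. Econ. Dyn. Control} 22 (1998) 1235--1274.
\bibitem{3} C. Chiarella, R. Dieci and L. Gardini, Asset price dynamics in a financial market with fundamentalists and chartists, \emph{Discrete Dyn. Nat. Soc.} 6 (2001) 69--99.
\bibitem{4} A. Gaunersdorfer, C. H. Hommes and F. O. O. Wagener, Bifurcation routes to volatility clustering under evolutionary learning, \emph{J. Econ. Behav. Organ.} 67 (2008) 27--47.
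\bibitem{5} Y. Pomeau and P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, \emph{Commun. Math. Phys.} 74 (1980) 189--197.
\bibitem{6} T. Kaizoji, Intermittent chaos in a model of financial markets with heterogeneous agents, arXiv:nlin/0312065.
\bibitem{7} T. Kaizoji, Speculative bubbles and fat tail phenomena in a heterogeneous agent model, arXiv:nlin/0312040.
\bibitem{8} M. Pireddu, Fixed points and chaotic dynamics for expansive-contractive maps in Euclidean spaces, with some applications, arXiv:0910.3832.
\bibitem{9} F. A. Bartha, \'A. Garab and T. Krisztin, Local stability implies global stability for the 2-dimensional Ricker map, arXiv:1209.2406.
\bibitem{10} Statistical properties of homoclinic bursting: an approach using infinite-modal maps toward predicting extreme events, arXiv:2509.07487.
\bibitem{11} E. Liz, A global picture of the gamma-Ricker map: a flexible discrete-time model with factors of positive and negative density dependence, \emph{Bull. Math. Biol.} 80 (2018) 417--434.
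\bibitem{12} W. A. Coppel, The solution of equations by iteration, \emph{Proc. Cambridge Philos. Soc.} 51 (1955) 41--43.
\bibitem{13} D. Singer, Stable orbits and bifurcation of maps of the interval, \emph{SIAM J. Appl. Math.} 35 (1978) 260--267.
\bibitem{14} J. Kennedy and J. A. Yorke, Topological horseshoes, \emph{Trans. Amer. Math. Soc.} 353 (2001) 2513--2530.
\end{thebibliography}

\end{document}
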